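\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,booktabs,fullpage}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\begin{center}
{\Large\bf A Dark Electric Dipole Moment for the $W$ Boson\\[2mm] without Kinetic Mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Loops of portal matter (PM) can give the $W$ boson a dark moment coupling to the dark photon, $V$. In the existing scalar model this coupling comes with kinetic mixing, and the $WV$ rate is far below LHC sensitivity. We show that both limitations can be removed. Up to CKM effects, the product of CP and dark charge conjugation forbids kinetic mixing to all orders, yet it allows a dark electric dipole moment for the $W$. In any renormalizable theory with this symmetry and no new couplings to quarks, only fermions contribute to $WV$ production at one loop. We find the amplitude in elementary closed form for all masses and energies and derive its optimal upper bound. A model with one triplet and two doublets gives about five times the scalar one-loop rate, with $\Delta\rho=7\cdot10^{-4}$. Its form factor also has narrow bound state poles. Including the lowest one, we estimate a 13 TeV cross section of 2.7 (6.6) fb for missing energy above 250 GeV and $\alpha_D=0.15$ (0.2). This is roughly 40 (70) times the scalar result at the same coupling, and within a factor of a few of the present ATLAS limit.
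\end{abstract}

\section{Introduction and Background}

Light dark matter may communicate with the Standard Model (SM) through a dark photon, $V$, the gauge boson of a new $U(1)_D$ with coupling $g_D=\sqrt{4\pi\alpha_D}$. The SM fields have no dark charge, $Q_D$, so the link is made by loops of portal matter (PM) charged under both sectors. The best known effect of these loops is kinetic mixing (KM) with the photon, of strength $\epsilon$~\cite{KM}. They can also give SM particles dark multipole moments~\cite{fermionmoments}.

Rizzo recently extended this idea to the $W$, using a complex scalar triplet and singlet as PM~\cite{Rizzo}. For $g_D=g$ he found a $WV$ cross section of about 0.19 fb with missing transverse energy (MET) above 25 GeV. For MET $>250$ GeV the rate was more than a hundred times smaller than the limit of roughly 7 fb that he inferred from the ATLAS hadronic mono-$W$ search~\cite{ATLAS}. Whether another PM sector could make the signal visible was left open.

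That analysis also takes KM to be absent or subdominant. However, the same scalars generate $\epsilon=eg_D\ln(m_2^2/m_1^2)/48\pi^2$, where $m_{1,2}$ are the charged scalar masses~\cite{triplet}. This is $4\cdot10^{-4}$ for the benchmark BM1 of Ref.~\cite{Rizzo}, and removing it requires a cancellation.

Here we obtain a $W$ dark moment in a theory where KM is forbidden by a symmetry. We determine the one-loop $WV$ amplitude for the whole class of such theories, with abelian or non-abelian dark groups, and find its largest possible size. We then give a member of the class that agrees with precision data and has a rate at the femtobarn level. The amplitude and the bound are exact one-loop results. The hadronic rates are analytic estimates, and no simulation has been performed.

Several ingredients come from earlier work. Dark charge conjugation is a familiar way to suppress KM~\cite{tiny}. A CP-odd coupling of $V$ to the $SU(2)_L$ field strength was introduced in Ref.~\cite{Fuyuto}. It was generated from fermion loops in Ref.~\cite{Cheng}, where the same loops also produce KM. CP-odd $WW\gamma$ and $WWZ$ form factors in general theories were studied in Ref.~\cite{Burgess}, and fermionic PM with Higgs couplings in Ref.~\cite{Higgs}. The Drell--Yan production of a bound state that annihilates to a $W$ and a dark photon was proposed by Li, Salvioni, Tsai and Zheng~\cite{Li}, for a dark photon decaying to leptons. We use their mechanism in Section 4. To our knowledge, the new elements are the symmetry-protected moment, its general off-shell form factor and bound, and a renormalizable model that reaches such rates with $\epsilon=0$.

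Section 2 introduces the symmetry and the model. Section 3 derives the form factor, its bound and the partonic cross section. Section 4 gives the LHC rates and the main constraints, and Section 5 concludes.

\section{Basics of the Fermionic PM Model}

We make three assumptions. ($a$) The theory is renormalizable, the $W$ is the $SU(2)_L$ gauge boson, and no new field couples directly to quarks. The PM may have spin 0, 1/2 or 1. ($b$) $U(1)_D$ is broken at or below the GeV scale by a SM singlet dark Higgs, and $V$ is invisible. We neglect this breaking in the PM masses and in the kinematics. ($c$) Apart from the CP violation of the SM, the theory is invariant under $CP_D$, the product of CP and dark charge conjugation. With $\bar x=(t,-\mathbf x)$,
\begin{equation}
(A,Z,W^\pm)_\mu(x)\to-(A,Z,W^\mp)^\mu(\bar x)\,,\qquad V_\mu(x)\to+V^\mu(\bar x)\,.
\label{sym}
\end{equation}
Under $CP_D$ a field keeps its dark charge and reverses its electric charge. The dark Higgs is mapped to itself, so its vev preserves the symmetry.

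This has three immediate consequences. ($i$) The $\gamma V$ and $ZV$ two-point functions are built from $g_{\mu\nu}$ and $q_\mu q_\nu$, so Eq.~(\ref{sym}) sets each equal to minus itself. Kinetic and mass mixing therefore vanish to all orders. Ordinary electric dipole moments vanish too, since $CP_D$ acts on SM fields as CP. ($ii$) The CKM phase violates these statements only in proportion to the Jarlskog invariant. This needs a quark loop with at least four weak vertices in addition to the PM loop, and we neglect it. ($iii$) The dark magnetic dipole, $iW^+_\mu W^-_\nu V^{\mu\nu}$, transforms like KM and is forbidden. The dark electric dipole,
\begin{equation}
{\cal L}=ig_D\tilde\kappa\,W^+_\mu W^-_\nu\tilde V^{\mu\nu}\,,\qquad \tilde V^{\mu\nu}=\tfrac12\varepsilon^{\mu\nu\rho\sigma}V_{\rho\sigma}\,,
\end{equation}
is allowed. Dark charge conjugation alone would forbid both.

Our example contains three vector-like fermion multiplets with $Q_D=1$: a triplet $\Psi^a$ with $Y=0$, and doublets $D_\mp$ with $Y=\mp1/2$. We collect the doublets and the SM Higgs into $2\times2$ matrices,
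\begin{equation}
{\cal D}=(D_-,D_+)=\frac{X^0+X^a\sigma^a}{\sqrt2}\,,\qquad {\cal H}=(\tilde H,H)=\frac{v+h+i\phi^a\sigma^a}{\sqrt2}\,,
\end{equation}
with $v=246$ GeV, and take
\begin{equation}
-{\cal L}=M\big(\tr\,\bar{\cal D}{\cal D}+\bar\Psi^a\Psi^a\big)+y\Big\{\tr\big[\bar{\cal D}\sigma^a{\cal H}(1-i\gamma_5\sigma^3)\big]\Psi^a+{\rm h.c.}\Big\}\,.
\label{model}
\end{equation}
$CP_D$ conjugates each of ${\cal D}$, ${\cal H}$ and $\Psi^a\sigma^a$ by $\sigma^2$ and multiplies the fermions by $\gamma^0$. This sends $H\to H^*$ and reverses both $\gamma_5$ and $\sigma^3$, so Eq.~(\ref{model}) is invariant. The symmetry would also allow unequal masses and unequal scalar and pseudoscalar couplings.

Let $(t^c)_{ab}=-i\varepsilon^{abc}$, and let $n_c$ be the unit vectors. Each scalar $\phi_i=(h,\phi^c)$ then multiplies $y[\bar X(s_i+i\gamma_5p_i)\Psi+\bar X^0(s'_i+i\gamma_5p'_i)\cdot\Psi]+{\rm h.c.}$, where
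\begin{equation}
\begin{aligned}
&s_h=1\,,\quad s_c=-it^c\,, &&p_{h,1,2,3}=(t^3,\ t^2,\ -t^1,\ -i)\,,\\
&s'_h=0\,,\quad s'_c=in_c\,, &&p'_{h,1,2,3}=(-n_3,\ -n_2,\ n_1,\ 0)\,.
\end{aligned}
\label{blocks}
\end{equation}
The $SU(2)_L$ generator $T^a$ has $\Psi\Psi$, $XX$ and $XX^0$ blocks $t^a$, $t^a/2$ and $n_a/2$. For hypercharge these blocks are $0$, $t^3/2$ and $-n_3/2$.

Define $\mu=yv$. The states of electric charge $+1$ are $C_\pm=(X^+\pm\Psi^+)/\sqrt2$, with complex masses $m_\pm e^{i\delta_\pm}=M\pm(1+i)\mu$. Their $CP_D$ partners have charge $-1$. In the neutral sector we put $X^0_{L,R}=\mp iX'_{L,R}$. The mass matrix in the basis $(X^3,X',\Psi^3)$ is then
\begin{equation}
\begin{pmatrix}M&0&\mu\\0&-M&\mu\\ \mu&\mu&M\end{pmatrix}=O\,{\rm diag}(\lambda_j)\,O^T\,,
\end{equation}
and its eigenstates $\chi_j$ have masses $|\lambda_j|$. In a basis of real positive masses, we write the charged current of any PM sector as
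\begin{equation}
{\cal L}=gW^+_\mu\sum_{ab}\bar\psi_a\gamma^\mu(L_{ab}P_L+R_{ab}P_R)\psi_b+{\rm h.c.}\,,
\end{equation}
with the Dirac fields chosen to have $Q_D>0$. For the pairs $(C_\pm,\chi_j)$ the generators above give
\begin{equation}
L_{\pm j}=-\frac{O_{1j}\pm2O_{3j}+iO_{2j}}{2\sqrt2}\,,\qquad R_{\pm j}={\rm sgn}(\lambda_j)\,e^{i\delta_\pm}L^*_{\pm j}\,.
\label{LR}
\end{equation}
The relative phase of $L$ and $R$ evades the cancellation noted in Ref.~\cite{Rizzo} for degenerate fermions with pure vector couplings. Table~\ref{bm} gives our benchmark point.

\begin{table}[h]
\centering
\caption{The benchmark $M=400$ GeV, $\mu=100$ GeV ($y=0.41$). The charged masses are $m_-=316.2$ GeV and $m_+=509.9$ GeV, and $\omega_{\pm j}=2\,{\rm Im}(L_{\pm j}R^*_{\pm j})$.}
\label{bm}
\begin{tabular}{crrrrrr}
\toprule
$j$&$\lambda_j$ (GeV)&$O_{1j}$&$O_{2j}$&$O_{3j}$&$\omega_{-j}$&$\omega_{+j}$\\
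\midrule
1&306.8&$-0.7283$&0.0960&0.6786&0.2481&0.0107\\
2&505.7&0.6851&0.0799&0.7240&0.0166&$-0.1392$\\
3&$-412.5$&$-0.0153$&$-0.9922$&0.1240&$-0.0515$&0.0676\\
\bottomrule
\end{tabular}
\end{table}

\section{Generating the Dark Electric Dipole Moment of the $W$}

This Section uses only assumptions ($a$)--($c$). Since $V$ mixes with neither the photon nor the $Z$, the one-loop amplitude for $q\bar q'\to WV$ comes entirely from the $W^*WV$ vertex.

Ordinary CP maps a theory with mass basis couplings $c$ to one with couplings $c^*$. It acts on the $W$ as $CP_D$ does, and on $V$ with the opposite sign. Composing the two shows that the vertex obeys $\Gamma[c]=-\Gamma[c^*]$. In unitary gauge the couplings of $V$ are real and diagonal. A pair of bosons (two scalars, two vectors, or one of each) has a single cubic coupling $c_{ab}$ to the $W$. The $WV$ contact term is proportional to the same coupling, and the diagonal $W^+W^-$ contact terms are real. Every boson loop is therefore even under $c\to c^*$, as are the fermion terms in $|L|^2$, $|R|^2$ and ${\rm Re}(LR^*)$. All of these cancel in the sum, and only the terms in ${\rm Im}(LR^*)$ remain.

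Let the incoming $W^*$, the outgoing $W$ and the $V$ have momenta $P=p+q$, $p$ and $q$, and polarizations $e_1$, $e_2$ and $e_V$. Here $P^2=\hat s$, $p^2=m_W^2$ and $q^2=0$. The graph with $V$ attached to line $a$ is
\begin{equation}
i\Gamma_a=g^2g_DQ_D\int\!\frac{d^4k}{(2\pi)^4}\,
\frac{{\rm Tr}\big[\slashed e_2\bar\Lambda(\slashed k+\slashed p+m_a)\slashed e_V(\slashed k+\slashed P+m_a)\slashed e_1\Lambda(\slashed k+m_b)\big]}
{[(k+p)^2-m_a^2]\,[(k+P)^2-m_a^2]\,[k^2-m_b^2]}\,,
\end{equation}
where $\Lambda=LP_L+RP_R$ and $\bar\Lambda=L^*P_L+R^*P_R$. Products of $L$ and $R$ occur only in the terms proportional to $m_am_b$. These contain
\[
\slashed e_V(\slashed k+\slashed P)+(\slashed k+\slashed p)\slashed e_V=2e_V\cdot(k+p)+\slashed e_V\slashed q\,,
\]
so the surviving numerator is $-im_am_b\,{\rm Im}(LR^*)\,{\rm Tr}[\slashed e_2\slashed e_V\slashed q\slashed e_1\gamma_5]$. It is independent of $k$, and the integral is finite. Attaching $V$ to line $b$ exchanges $e_1\leftrightarrow e_2$ and $\Lambda\leftrightarrow\bar\Lambda$, which leaves this numerator unchanged.

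With Feynman parameters $u$ and $w$, the first scalar integral is $(-i/16\pi^2)\int du\,dw\,w/D(w,s_u)$, where
\begin{equation}
D(w,s)=wm_a^2+(1-w)m_b^2-w(1-w)s\,,\qquad s_u=u\hat s+(1-u)m_W^2\,.
\end{equation}
The second has the same denominator and weight $1-w$, so the weights add to one. Using the loop factor ${\cal F}=g^2/4\pi^2$ of Ref.~\cite{Rizzo}, and up to an overall sign convention,
\begin{equation}
\Gamma=g_D\tilde\kappa(\hat s)\,\varepsilon_{\mu\nu\rho\sigma}e_2^\mu e_V^\nu q^\rho e_1^\sigma\,,\qquad
\tilde\kappa(\hat s)={\cal F}\sum_{ab}Q_D\,{\rm Im}(L_{ab}R^*_{ab})\,\Phi_{ab}(\hat s)\,,
\label{vertex}
\end{equation}
with $\Phi_{ab}=m_am_b\int du\,dw/D(w,s_u)$. The vertex vanishes for $e_V\to q$, as gauge invariance requires.

Both integrals are elementary. Define
\begin{equation}
\cosh\xi(s)=\frac{m_a^2+m_b^2-s-i0}{2m_am_b}\,.
\end{equation}
Thus $\xi$ is real and positive for $s<(m_a-m_b)^2$. It runs from 0 to $-i\pi$ as $s$ rises to $(m_a+m_b)^2$, and beyond this $\xi+i\pi$ is real and positive. The substitution $e^z=wm_a/[(1-w)m_b]$ gives
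\[
m_am_b\int_0^1\frac{dw}{D(w,s)}=\frac12\int_{-\infty}^\infty\frac{dz}{\cosh z+\cosh\xi}=\frac{\xi}{\sinh\xi}\,.
\]
Since $ds=-2m_am_b\sinh\xi\,d\xi$, the $u$ integral yields
\begin{equation}
\Phi_{ab}(\hat s)=m_am_b\,\frac{\xi^2(m_W^2)-\xi^2(\hat s)}{\hat s-m_W^2}
=\frac{\xi_+}{\sinh\xi_+}\,\frac{\xi_-}{\sinh\xi_-}\,,\qquad \xi_\pm=\frac{\xi(\hat s)\pm\xi(m_W^2)}{2}\,.
\label{Phi}
\end{equation}
For heavy degenerate fermions $\Phi\to1$. Unlike the scalar moments, this one needs no mass splitting in the loop.

The product form gives a bound at every energy. Suppose that all PM fermions have mass at least $M_0>m_W/2$, and define $\sin(\varphi/2)=m_W/2M_0$. Then
\begin{equation}
|\tilde\kappa(\hat s)|\le{\cal F}\,I\,\frac{\pi^2-\varphi^2}{4\cos^2(\varphi/2)}\ \xrightarrow{\ M_0\gg m_W\ }\ \frac{g^2I}{16}\,,\qquad
I=\frac12\sum_{ab}Q_D\big(|L_{ab}|^2+|R_{ab}|^2\big)\,.
\label{bound}
\end{equation}
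The quantity $I$ is a trace and does not depend on masses or mixings. For vector-like multiplets it is the sum of $Q_D$ times the Dynkin index, which is 1/2 for a doublet.

To derive Eq.~(\ref{bound}), let $f(b)=b/\sin b$. For real $a$ and $|b|<\pi$,
\[
\left|\frac{a+ib}{\sinh(a+ib)}\right|^2=\frac{a^2+b^2}{\sinh^2a+\sin^2b}\le f(b)^2\,,
\]
because $a^2\le\sinh^2a$ and $f\ge1$. Put $\theta_0=-{\rm Im}\,\xi(m_W^2)$ and $\theta_1=-{\rm Im}\,\xi(\hat s)$, so that $0\le\theta_0\le\theta_1\le\pi$. Either $\theta_0=0$ or $\sin^2(\theta_0/2)=[m_W^2-(m_a-m_b)^2]/4m_am_b$, and in both cases $\theta_0\le\varphi$. On $[0,\pi)$ the function $f$ is increasing and $\ln f$ is convex. Hence
\[
|\Phi|\le f\Big(\frac{\theta_1+\theta_0}{2}\Big)f\Big(\frac{\theta_1-\theta_0}{2}\Big)
\le f\Big(\frac{\pi+\theta_0}{2}\Big)f\Big(\frac{\pi-\theta_0}{2}\Big)
\le\frac{\pi^2-\varphi^2}{4\cos^2(\varphi/2)}\,.
\]
Combining this with $|{\rm Im}(LR^*)|\le(|L|^2+|R|^2)/2$ proves the bound.

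The constant is optimal. Give the two doublets $D_\pm$ the $CP_D$-invariant mass terms $M_0\bar D\exp(i\pi\gamma_5\sigma^3/4)D$. These arise from a bare mass plus a pseudoscalar coupling to a real scalar triplet with a vev. Each doublet then has $|L|=|R|=1/\sqrt2$ with the same relative phase of magnitude $\pi/2$, and every inequality is saturated at $\hat s=4M_0^2$. This example serves only to show optimality and is not meant to fit precision data.

Finally we need the cross section. In the center of mass frame, the contraction in Eq.~(\ref{vertex}) has modulus $(\hat s-m_W^2)/2m_W$ for a longitudinal $W$ and $(\hat s-m_W^2)/2\sqrt{\hat s}$ for a transverse one. The corresponding squared quark currents, summed over the $V$ helicity, are $\hat s(1+\cos^2\theta)$ and $2\hat s\sin^2\theta$. We include the coupling $g^2/2$, the $W$ propagator and the spin and color average $1/12$. With $x=m_W^2/\hat s$, the result is
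\begin{equation}
\frac{d\hat\sigma}{d\cos\theta}=\frac38\,\sigma_0\,g_D^2|\tilde\kappa|^2(1-x)\big[1+\cos^2\theta+2x\sin^2\theta\big]\,,\qquad
\sigma_0=\frac{g^2}{1152\pi m_W^2}=7.1\ {\rm pb}\,.
\label{xsec}
\end{equation}
Its integral is $\hat\sigma=\sigma_0g_D^2|\tilde\kappa|^2(1-x^2)$. The fraction of events with MET above $p_0$ is
\begin{equation}
{\cal A}=\frac{3c_0+c_0^3+2x(3c_0-c_0^3)}{4(1+x)}\,,\qquad c_0^2=1-\frac{4p_0^2}{\hat s(1-x)^2}\,.
\end{equation}

\section{The Dark Dipole at the LHC: Cross Section and PM Bound States}

We write hadronic rates, summed over $W^\pm$, as $\sigma=\int d\ln\hat s\ \ell(\hat s)\,\hat\sigma$. Wino chargino--neutralino production involves the same luminosity $\ell$. Its partonic cross section is $(g^4/288\pi\hat s)\,\beta(3-\beta^2)$, where $\beta$ is the wino velocity. At 13 TeV the tabulated rates are 387 fb and 121 fb for masses of 300 and 400 GeV~\cite{wino}. They fall almost exactly as the fourth power of the mass, which corresponds to $\ell\propto1/\hat s$. The wino rate is then $(12/35)(g^4/144\pi\hat s)\,\ell$, evaluated at threshold. This gives $\ell=2.6$ at 600 GeV, which we round down:
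\begin{equation}
\ell(\hat s)\simeq2.5\,\frac{(600\ {\rm GeV})^2}{\hat s}\,.
\label{lumi}
\end{equation}
We use this approximation only for $\sqrt{\hat s}>500$ GeV.

In our model $\tilde\kappa={\cal F}\sum\omega_{\pm j}\Phi_{\pm j}$, where the factor of 2 in $\omega$ counts the $CP_D$ partner of each pair. The scalar model can be treated in the same way, because Eq.~(\ref{xsec}) holds for it with $\tilde\kappa\to a_2$, up to terms of order $x$. In Eq.~(11) of Ref.~\cite{Rizzo}, a scalar pair and its crossed graph contribute $-{\cal F}\int du\,dw\,u(2w-1)\ln D(w,s_u)$ to $a_2$, times a mixing factor. Table~\ref{ff} compares the two form factors.

\begin{table}[h]
\centering
\caption{One-loop form factors for our benchmark and for the scalar benchmark BM1 of Ref.~\cite{Rizzo}. In the last row $m_W$ is neglected inside the loop.}
\label{ff}
\begin{tabular}{lcccccccc}
\toprule
$\sqrt{\hat s}$ (GeV)&$m_W$&520&600&623&700&800&1000&1200\\
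\midrule
$|\tilde\kappa|/{\cal F}$&0.15&0.24&0.34&0.50&0.43&0.33&0.36&0.17\\
$|a_2|/{\cal F}$&0.06&0.09&0.11&0.11&0.12&0.13&0.15&0.14\\
\bottomrule
\end{tabular}
\end{table}

For $p_0=250$ GeV, quadrature over the Table gives $\int d\ln\hat s\,\ell{\cal A}\,|\tilde\kappa/{\cal F}|^2\simeq0.2$. Since $\sigma_0{\cal F}^2=0.83$ fb, the one-loop rate is about $0.16\,g_D^2$ fb. For the scalar model we use the largest entry, 0.15, at all energies. With $\int d\ln\hat s\,\ell{\cal A}\simeq2.05$ this gives $0.038\,g_D^2$ fb, which is smaller by a factor of four to five.

A larger effect lies just below the first threshold, at $M_\Upsilon\simeq m_a+m_b=623$ GeV with $(a,b)=(C_-,\chi_1)$. The fermions are produced in an $S$ wave and are bound by $V$ exchange into a spin-1 state, $\Upsilon^\pm$, as in Ref.~\cite{Li}. The scalar model has no comparable contribution. Its pairs are produced in a $P$ wave, and its charged scalars have fast two-body decays.

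The pole can be read off from Eq.~(\ref{Phi}). Let $m_r$ be the reduced mass, and let $E=\sqrt{\hat s}-m_a-m_b=-m_r\zeta^2/2$. Near threshold $\xi^2=-\pi^2+2\pi\zeta+\dots$, while the non-analytic part of the free Green function at the origin is $G(E)=-m_r^2\zeta/2\pi$. The non-analytic part of the form factor is therefore
\begin{equation}
\tilde\kappa\supset\frac{g^2\,\omega_{-1}}{m_am_b(1-x)}\,G(E)\,.
\end{equation}
Summing the $V$ ladders replaces $G$ by the Coulomb Green function~\cite{threshold}. Its lowest pole is $|\psi(0)|^2/(E_1-E-i\Gamma_\Upsilon/2)$, with $|\psi(0)|^2=(\alpha_Dm_r)^3/\pi$.

The pair $(C_-,\chi_1)$ is degenerate with its $CP_D$ partner, so there are two bound states of each charge. The PM and boson Lagrangian is also invariant under ordinary charge conjugation, and the product of this with $CP_D$ exchanges the two pairs. The $W$ couples to one eigenstate of that product, which does not mix with the other at this order.

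Define $c_{V,A}=(R\pm L)/2$ and $\Gamma_0=|\psi(0)|^2/\pi M_\Upsilon^2$. Because $|L|=|R|$, we have $|\omega_{-1}|=4|c_Vc_A|$. The leptonic width follows from the van Royen--Weisskopf formula~\cite{vRW}, with a factor of 2 for the two pairs. The $WV$ width follows on equating $\int d\ln\hat s\,\hat\sigma$ over the pole to the Breit--Wigner value, $4\pi^2\Gamma_{\ell\nu}\Gamma_{WV}/M_\Upsilon^3\Gamma_\Upsilon$. We find
\begin{equation}
\Gamma_{\ell\nu}=\frac{g^4|c_V|^2}{6(1-x)^2}\,\Gamma_0\,,\qquad
\Gamma_{WV}=\frac{g^2g_D^2|c_A|^2M_\Upsilon^6(1-x^2)}{12\,m_W^2m_a^2m_b^2}\,\Gamma_0\,.
\label{widths}
\end{equation}
The benchmark has $|c_V|^2=0.538$ and $|c_A|^2=0.00716$. With $g^2=0.426$, the twelve SM doublets contribute $0.202\,\Gamma_0$, and $\Gamma_{WV}=0.245\,g_D^2\Gamma_0$. The longitudinal factor $M_\Upsilon^2/m_W^2$ compensates for the small axial coupling.

The total width also includes pairs of SM bosons. We evaluate these at leading order in $\mu/M$ and $m_W/M$, using Goldstone bosons for the longitudinal modes. At this order the light fermions form the triplet $(X^a-\Psi^a)/\sqrt2$. A real component of $\Upsilon^\pm$ has the flavor wave function $\Omega=t^1/\sqrt2$ on that triplet. Let $\tau_A$ be the gauge generators, including their couplings, and let $\mathsf S_i$ and $\mathsf P_i$ be the Hermitian Yukawa matrices defined by Eq.~(\ref{blocks}).

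The tree amplitude for a $^3S_1$ state to go to two transverse gauge bosons vanishes~\cite{LY}. For a gauge boson and a scalar, charge conjugation selects the anticommutator in Wilczek's amplitude~\cite{Wilczek}. For two scalars of momenta $\pm\mathbf k$, the $s$-, $t$- and $u$-channel graphs each reduce to $\pm\bar v\,\boldsymbol\gamma\cdot\mathbf k\,u/2M^2$ times couplings. Thus
\begin{equation}
\begin{aligned}
\Gamma(A\phi_i)&=\frac{\Gamma_0}{6}\Big(\big|\tr\,\Omega\{\tau_A,\mathsf S_i\}\big|^2+\big|\tr\,\Omega\{\tau_A,\mathsf P_i\}\big|^2\Big)\,,\\
\Gamma(\phi_i\phi_j)&\le\frac{\Gamma_0}{12}\Big(\Big|\sum_A\tr(\Omega\tau_A)(\tau_A)_{ij}\Big|+\big|\tr\,\Omega\big([\mathsf S_i,\mathsf S_j]+[\mathsf P_i,\mathsf P_j]\big)\big|\Big)^2\,.
\end{aligned}
\end{equation}
The non-zero values of the first bracket are $9g^2y^2/2$ for $W^1h$, $g^2y^2/2$ for each of $W^2\phi^3$ and $W^3\phi^2$, $g'^2y^2/2$ for $B\phi^2$, and $8g_D^2y^2$ for $V\phi^2$. The last gives $\Gamma_{WV}=0.22\,g_D^2\Gamma_0$, an independent check of Eq.~(\ref{widths}) that agrees to about 10\%. In the second line only $h\phi^1$ and $\phi^2\phi^3$ contribute, each with moduli $3g^2/4\sqrt2$ and $3y^2/\sqrt2$. At this order the SM boson channels therefore sum to at most
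\begin{equation}
\Big[\frac{y^2}{12}(11g^2+g'^2)+\frac34\Big(y^2+\frac{g^2}{4}\Big)^2\Big]\Gamma_0=0.122\,\Gamma_0\,.
\end{equation}
Taking this upper value, we obtain
\begin{equation}
\sigma(\Upsilon^\pm)=\frac{4\pi^2\ell\,\Gamma_{\ell\nu}}{M_\Upsilon^3}\simeq2.4\,\alpha_D^3\ {\rm pb}\,,\qquad
B(\Upsilon\to WV)\simeq\frac{0.245\,g_D^2}{0.245\,g_D^2+0.324}\,.
\end{equation}

The narrow pole treatment is consistent. For $\alpha_D=0.15$ the width is 2.6 MeV, the binding energy is 1.8 GeV, and the Bohr momentum is 23 GeV, well above $m_V$. The constituents are split by only $\Delta=9.4$ GeV. The decay $C_-\to\chi_1W^*$ therefore has a width of $18G_F^2|c_V|^2\Delta^5/15\pi^3\simeq2\cdot10^{-7}$ GeV and cannot compete with annihilation.

\begin{table}[h]
\centering
\caption{Estimated cross sections, in fb, at the 13 TeV LHC. The first column has $g_D=g$. All entries use Eq.~(\ref{lumi}).}
\label{rates}
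\begin{tabular}{lcccc}
\toprule
$\alpha_D$&0.034&0.10&0.15&0.20\\
\midrule
$\Upsilon^\pm$ production&0.095&2.4&8.2&20\\
$WV$ from the pole, no cut&0.023&1.2&4.8&13\\
\midrule
$WV$ from the pole, MET $>250$ GeV&0.011&0.58&2.4&6.2\\
$WV$ at one loop, MET $>250$ GeV&0.07&0.20&0.30&0.40\\
Sum&0.08&0.8&2.7&6.6\\
\midrule
Scalar model BM1, MET $>250$ GeV&0.016&0.05&0.07&0.10\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{rates} collects the results. The pole gives a Jacobian peak at MET $\simeq306$ GeV, and ${\cal A}=0.49$. Its interference with the one-loop term, which is real below threshold, integrates to zero. Including the hadronic branching fraction of the $W$, the rates for $\alpha_D=0.15$ and 0.2 are 1.8 and 4.4 fb, compared with the limit of roughly 7 fb used in Ref.~\cite{Rizzo}.

We have omitted the excited states and the Coulomb corrections to the continuum. We have also omitted corrections to the pole of relative order $\alpha_D$ and, from weak boson exchange, $g^2m_r/4\pi m_W$. These may amount to a few tens of percent. Doubling the SM boson width would lower the pole rate by 13\% at $\alpha_D=0.15$.

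We next check the indirect constraints. The standard fermion result~\cite{oblique} is
\begin{equation}
16\pi^2v^2\Delta\rho=\sum_{ab}\Theta(\sqrt2L_{ab},\sqrt2R_{ab})-\sum_{a<b}\Theta(2T^3_{L,ab},2T^3_{R,ab})\,,
\end{equation}
where $\Theta(l,r)=(|l|^2+|r|^2)\,\vartheta_++2{\rm Re}(lr^*)\,\vartheta_-$. With $\eta=\ln(m_a/m_b)$,
\[
\vartheta_+=2m_am_b\Big(\cosh\eta-\frac{\eta}{\sinh\eta}\Big)\,,\qquad \vartheta_-=4m_am_b(\eta\coth\eta-1)\,.
\]
Between $C_+$ and $C_-$ the neutral current has $l=-1/2$ and $r=le^{i(\delta_+-\delta_-)}$. Between $\chi_j$ and $\chi_k$ it has $|l|=|O_{3n}|$, with $n$ the remaining index, and $r=-{\rm sgn}(\lambda_j\lambda_k)\,l$. Including the $CP_D$ partners, the charged current and these two sets contribute $(0.9422-0.5714-0.3264)M^2$. Hence $\Delta\rho=7.4\cdot10^{-4}$, or $T\simeq0.09$, and the same couplings give $S\simeq0.03$. Both are within two standard deviations of the $U=0$ fit, $S=-0.05\pm0.07$ and $T=0.00\pm0.06$, and are displaced along its positive correlation~\cite{PDG}.

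The Higgs couplings to photons and dark photons follow from the mass determinants. The neutral determinant is independent of $v$, and the two charged ones are $M^2\mp2i\mu^2$. Their moduli depend on $v$ only at order $\mu^4/M^4$. This changes $h\to\gamma\gamma$ by less than 3\% and gives $B(h\to VV)<10^{-3}$. Their phases cancel in these two channels but add in $h\to\gamma V$. Through the chiral anomaly they give ${\cal L}=c_\gamma hF_{\mu\nu}\tilde V^{\mu\nu}$, with
\begin{equation}
|c_\gamma|=\frac{eg_D}{\pi^2v}\,\frac{\mu^2M^2}{M^4+4\mu^4}\,,\qquad
B(h\to\gamma V)=\frac{c_\gamma^2m_h^3}{8\pi\Gamma_h}\simeq1.4\%\times\alpha_D\,.
\end{equation}
For the couplings in Table~\ref{rates} this is at most 0.3\%, below the limit of 0.9\%~\cite{hgv}. The electron electric dipole moment usually rules out such a CP-odd coupling~\cite{Higgs}, but here it vanishes. Counting only the PM, the $U(1)_D$ Landau pole lies at $M\exp(3\pi/14\alpha_D)$, which is 36 (12) TeV for $\alpha_D=0.15$ (0.2).

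Unbound PM is also produced directly. A tiny coupling of the doublets to a SM lepton doublet and the dark Higgs, together with its $CP_D$ image, lets $\chi_1$ decay invisibly without affecting the results above. The light states then yield only soft visible particles. The heavier ones emit $W$'s with momenta below 150 GeV in the parent frame, much softer than those from $\Upsilon$ decay. The neutral partner of $\Upsilon^\pm$, with $\Omega=t^3/\sqrt2$, decays to $hV$ with the same leading order width that $\Upsilon^\pm$ has to $WV$, and it also decays to lepton pairs. We have not recast the electroweakino, mono-Higgs or lepton resonance searches, and they may already restrict the largest couplings in Table~\ref{rates}.

\section{Discussion and Conclusion}

A dark moment of the $W$ can exist without kinetic mixing if it is an electric dipole protected by $CP_D$. Under our assumptions the scalar and vector PM loops then cancel, so the gauge bosons of a larger dark group add nothing at one loop. The fermions give the single form factor of Eqs.~(\ref{vertex}) and (\ref{Phi}), whose largest possible value is Eq.~(\ref{bound}).

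In our example, the Higgs couplings that generate the moment also leave a nearly degenerate triplet at the bottom of the spectrum. Its bound states annihilate before their constituents decay, and for $\alpha_D\gtrsim0.1$ about half or more of the annihilations give $WV$. At equal dark coupling, the estimated rate at large MET exceeds that of the scalar model by a factor that grows from about 5 at $g_D=g$ to about 70 at $\alpha_D=0.2$. A perturbative PM sector can thus bring $WV$ production close to present LHC sensitivity.

Two questions remain open. A detector-level study of the Jacobian peak and the related channels is needed to establish the allowed range of $\alpha_D$ and the HL-LHC reach. Also, with $\epsilon=0$ light dark matter cannot freeze out through the usual vector portal, so its abundance must be set by another interaction, such as that of the dark Higgs.

\end{document}
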